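\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathscr H}
\newcommand{\cJ}{\mathscr J}
\newcommand{\db}{\overline\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Sharp growth of cohomology on Hermitian manifolds]
{Sharp growth of cohomology of smooth and singular semipositive line bundles on Hermitian manifolds}
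\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider harmonic $(0,q)$-forms with values in $L^k\otimes E$ on a Hermitian manifold of dimension $n$, concentrated on a compact set near which $L$ is semipositive. If the metric of $L$ is smooth with curvature of rank at most $r$, their dimension is $O(k^{\min\{r,n-q\}})$. This proves the semipositive case of a conjecture of Ma, Marinescu and Zelditch. For a singular metric we obtain $O(k^{n-q})$ if $q\geq n-1$, or if the unbounded locus has $(2q+2)$-dimensional Hausdorff measure zero, and we show by an example that both thresholds are sharp. On compact complex manifolds, the estimates asked for by Demailly and Matsumura follow in degrees $q\geq n-1$, and in all degrees under the bounded mass property.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The aim of this paper is to sharpen the estimate of H.~Wang \cite{W} for the cohomology of semipositive line bundles on possibly non-compact manifolds, and to find out how singular the metric of the line bundle may be.

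Let $L$ be a holomorphic line bundle and $E$ a holomorphic vector bundle on a compact complex manifold $X$ of dimension $n$. When $L$ has a smooth semipositive metric, Berndtsson \cite{B} proved $\dim H^q(X,L^k\otimes E)=O(k^{n-q})$; see \cite{WZ} for $E$ of higher rank. Two refinements have been studied since.

The first involves the rank of the curvature. Ma, Marinescu and Zelditch \cite[\S1.2]{MMZ} conjectured the bound $O(k^r)$ when this rank is at most $r$ everywhere. Bouche \cite{Bou} had obtained it when the kernel of the curvature contains a smooth foliation of codimension $r$. The best general result is due to Qin \cite[Theorem A]{Q}: the bound is $O(k^{r+\varepsilon})$ for every $\varepsilon>0$, and $O(k^r)$ for $q=0,n$.

The second weakens the positivity. Demailly asked whether $O(k^{n-q})$ holds for nef line bundles, and Matsumura asked the same for singular semipositive metrics, with multiplier ideals. Both proved the projective case; the questions are stated for compact Hermitian manifolds in \cite[Questions 1.1, 1.2]{WZ}. Chen, Shao, Wang and Zhou \cite{CSWZ} answered both on K\"ahler manifolds, and Qin \cite[Theorem B]{Q} answered the first in Fujiki's class. On general compact manifolds the second is known for analytic singularities \cite{W,WZ,Q}.

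We work in the general situation of \cite{W}. Let $(X,\omega)$ be a Hermitian manifold of dimension $n$, let $(E,h^E)$ be a holomorphic vector bundle with a smooth Hermitian metric, and let $(L,h^L)$ be a holomorphic line bundle with a possibly singular metric. Write $\cH^{0,q}(X,L^k\otimes E)$ for the space of $L^2$ harmonic forms; it is isomorphic to the reduced $L^2$-Dolbeault cohomology. \textbf{The concentration condition holds in bidegree $(0,q)$ with exceptional set $K$} if $K\subset X$ is compact and there is $C_0>0$ such that for all large $k$
\begin{equation}\label{conc}
\|u\|^2\leq C_0\int_K|u|^2dv_X,\qquad u\in\cH^{0,q}(X,L^k\otimes E).
\end{equation}
The main theorem of \cite{W} says that $\dim\cH^{0,q}(X,L^k\otimes E)\leq Ck^{n-q}$ if \eqref{conc} holds and $h^L$ is smooth and semipositive near $K$. Our first result improves the exponent under the same hypotheses.

\begin{thm}\label{T1}
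Let $0\leq q\leq n$ and assume the concentration condition in bidegree $(0,q)$ with exceptional set $K$. Let $h^L$ be smooth, and let its curvature be semipositive and of rank at most $r$ on a neighbourhood of $K$. Then there is $C>0$ such that for all large $k$
\[
\dim\cH^{0,q}(X,L^k\otimes E)\leq Ck^{\min\{r,\,n-q\}}.
\]
\end{thm}

The exponent $e=\min\{r,n-q\}$ is attained by $\mathcal O(1)$ on the product of $\PP^e$ with a torus of dimension $n-e$. Under the fundamental estimate of \cite{W}, reduced and non-reduced $L^2$-cohomology agree \cite[Theorem 3.1.8]{MM}, so the bound holds for both.

\begin{cor}\label{C1}
Let $X$ be a compact complex manifold. Let $h^L$ be smooth, or have analytic singularities with rational coefficient as in \cite{W}. If its curvature is semipositive of rank at most $r$ wherever $h^L$ is smooth, then
\[
\dim H^q(X,L^k\otimes E\otimes\cJ(h^{L^k}))=O(k^{\min\{r,\,n-q\}}),\qquad 0\leq q\leq n.
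\]
\end{cor}

Here $\cJ$ denotes the multiplier ideal sheaf. In particular the conjecture of \cite{MMZ} holds for semipositive metrics. In \cite[Theorem C]{Q} this exponent is reached in Fujiki's class, and with $r+\varepsilon$ in place of $r$ otherwise.

We turn to arbitrary singularities. Let $S(h^L)$ be the closed set of points near which the local weights of $h^L$ are unbounded.

\begin{thm}\label{T2}
Let $1\leq q\leq n$ and assume the concentration condition in bidegree $(0,q)$ with exceptional set $K$. Let the curvature current of $h^L$ be semipositive on a neighbourhood $U$ of $K$. Suppose that
\begin{itemize}
\item[(a)] $q\geq n-1$, or
\item[(b)] $S(h^L)\cap U$ has $(2q+2)$-dimensional Hausdorff measure zero.
\end{itemize}
Then there is $C>0$ such that $\dim\cH^{0,q}(X,L^k\otimes E)\leq Ck^{n-q}$ for all large $k$.
\end{thm}

Condition (b) holds in every degree if the weights are locally bounded. One would like to drop (a) and (b) altogether. This is impossible, and neither threshold can be moved.

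\begin{thm}\label{T3}
Let $1\leq q\leq n-2$ and let $(d_k)$ be any sequence of integers. There are a non-compact K\"ahler manifold $X$ of dimension $n$ and line bundles $(L,h^L)$, $(E,h^E)$ with the following properties. The concentration condition holds in bidegree $(0,q)$, and $h^L$ is semipositive near the exceptional set. The metric $h^L$ has zero Lelong numbers and is smooth outside a complex submanifold of dimension $q+1$. Yet $\dim\cH^{0,q}(X,L^k\otimes E)\geq d_k$ for all $k$.
\end{thm}

Finally we return to the questions of Demailly and Matsumura. A compact Hermitian manifold has the \emph{bounded mass property} if $\int_X(\omega+dd^cv)^n$ is bounded over all smooth $v$ with $\omega+dd^cv>0$. Surfaces, manifolds of Fujiki's class and threefolds with a pluriclosed metric have it \cite{GL}, while a Hopf threefold does not \cite{XZ}.

\begin{thm}\label{T4}
Let $X$ be a compact complex manifold, let $1\leq q\leq n$, and let $h^L$ be a singular metric with semipositive curvature current. Suppose that {\rm(a)} or {\rm(b)} holds with $U=X$, or that
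\begin{itemize}
\item[(c)] $X$ has the bounded mass property.
\end{itemize}
Then $\dim H^q(X,L^k\otimes E\otimes\cJ(h^{L^k}))=O(k^{n-q})$. If $L$ is nef, then also
\[
\dim H^q(X,L^k\otimes E)=O(k^{n-q}).
\]
\end{thm}

A nef line bundle always carries such a metric $h^L$ \cite[\S6]{D92}. So both questions have a positive answer on every compact complex manifold for $q\geq n-1$, and in all degrees under (c). The latter case contains the main results of \cite{CSWZ}.

Two problems are not settled here: these questions for $1\leq q\leq n-2$ on a general compact manifold, and the conjecture of \cite{MMZ} for indefinite curvature.

The paper is organized as follows. Section \ref{S2} fixes notation and recalls some facts on Bergman spaces. In Section \ref{S3} we bound the dimension of the harmonic space by Bergman functions of local slices of dimension $n-q$, and deduce Theorem \ref{T1}. Section \ref{S4} treats singular metrics. As in \cite{B}, we study a harmonic form through its Hodge dual. Traces of restriction operators on Bergman spaces, in the full dimension $n$, are also used in \cite{Q}.

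\section{Preliminaries}\label{S2}
We write $dd^c=\sqrt{-1}\partial\db$, $\beta=dd^c|z|^2$, $d\lambda$ for Lebesgue measure, and psh for plurisubharmonic. If $b$ is a ball, $tb$ is the concentric ball with $t$ times the radius. A \emph{coordinate ball} is a ball $\Omega$ such that $\ov{2\Omega}$ lies in a chart over which $L$ and $E$ are trivialized. Constants $C$ never depend on $k$.

\subsection{$L^2$-cohomology}
A singular metric $h$ on $L$ is locally $e^{-\varphi}$, where the weight $\varphi$ is the sum of a psh and a smooth function. Its curvature is $dd^c\varphi$, and $\cJ(h)$ is the sheaf of holomorphic germs $f$ with $|f|^2e^{-\varphi}$ integrable. With $\db$ the maximal extension on $L^2$ forms, we set
\[
\cH^{0,q}=\Ker\db\cap(\im\db)^\perp\cong\Ker\db\big/\,\ov{\im\db}.
\]
By H\"ormander's theorem the $L^2$ complex is a fine resolution of $L\otimes E\otimes\cJ(h)$. If $X$ is compact, $\im\db$ therefore has finite codimension in $\Ker\db$, so it is closed, and
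\begin{equation}\label{hodge}
\cH^{0,q}(X,L\otimes E)\cong H^q(X,L\otimes E\otimes\cJ(h)).
\end{equation}
We identify $E$-valued $(0,q)$-forms with $(n,q)$-forms valued in $F=E\otimes K_X^*$.

\subsection{Weighted Bergman functions}
Let $D\subset\C^m$ be bounded and pseudoconvex and let $\psi$ be psh on $D$. Let $A^2(D,\psi)$ be the space of holomorphic functions in $L^2(D,e^{-\psi}d\lambda)$, with orthonormal basis $(f_j)$ and orthogonal projection $\Pi$. Its Bergman function is
\[
P_{D,\psi}=\sum_j|f_j|^2=\sup_{\|f\|\leq1}|f|^2 .
\]
We use four standard facts. In the first three the constants are independent of $\psi$.
\begin{itemize}
\item[(F1)] $\|f-\Pi f\|\leq C_m\operatorname{diam}(D)\|\db f\|$ whenever $f,\db f\in L^2(D,e^{-\psi}d\lambda)$. This is H\"ormander's estimate \cite[Ch.~VIII]{Dem}.
\item[(F2)] If $H$ is an affine subspace, each $f\in A^2(D\cap H,\psi)$ has an extension in $A^2(D,\psi)$ of norm at most $C\|f\|$, with $C$ depending only on $m$ and $\operatorname{diam}D$ \cite{OT}. In particular $P_{D,\psi}\geq C^{-2}e^\psi$.
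\item[(F3)] If $B=B(x,\rho)\subset D$, then $P_{D,\psi}(x)\leq P_{B,\psi}(x)\leq CP_{D,\psi}(x)$, with $C$ depending only on $m,\rho,\operatorname{diam}D$. For the second inequality, cut off $f\in A^2(B,\psi)$ and correct it by solving $\db$ with the weight $\psi+2m\log|z-x|$.
\item[(F4)] $P_{D,\psi}e^{-\psi}$ is locally integrable. Indeed, the strong Noetherian property, applied to the ideal generated by the functions $f_j(z)\ov{f_j(\bar\zeta)}$, shows that $P_{D,\psi}$ is locally bounded by a multiple of a partial sum; cf.\ \cite[\S3]{D92}.
\end{itemize}
For a ball $b$ and a psh function $\psi$ on $2b$ we put
\[
\tau(\psi,b)=\int_bP_{2b,\psi}\,e^{-\psi}d\lambda<\infty .
\]
This is the trace of the Hermitian form $f\mapsto\int_b|f|^2e^{-\psi}d\lambda$ on $A^2(2b,\psi)$.

\section{Asymptotic estimate for $L^2$-cohomology}\label{S3}
\subsection{Reduction to slices}
Let $1\leq q\leq n$ and $p=n-q$.

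\begin{defn}
A sequence of psh functions $\varphi_k$ on a ball $\Omega\subset\C^n$ has \emph{slice exponent} $e\geq0$ if the following holds. Split the coordinates in any way as $(y,w)\in\C^p\times\C^q$, take balls $b,b'$ with $\ov{3b}\times\ov{3b'}\subset\Omega$, and let $\eta>0$. Then there is $C$ such that for every $k$
\[
\tau(\varphi_k(\cdot,w),b)\leq Ck^e
\]
for all $w\in b'$ outside a set of measure at most $\eta$, which may depend on $k$. For $p=0$ the condition is empty.
\end{defn}

All our upper bounds for $q\geq1$ come from the next statement.

\begin{thm}\label{red}
Let $h_k$ be singular metrics on $L^k$ for which \eqref{conc} holds. Suppose that $K$ is covered by finitely many coordinate balls, on each of which the weight of $h_k$ is $\varphi_k-A|z|^2$, where $A$ is a constant and $(\varphi_k)$ is a psh sequence of slice exponent $e$. Then $\dim\cH^{0,q}(X,L^k\otimes E)\leq Ck^e$ for large $k$.
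\end{thm}

Fix one of these balls $\Omega$ and absorb $e^{A|z|^2}$ into the metric of $F$. A harmonic form $u$ is then an $F$-valued $(n,q)$-form on $\Omega$, and the weight is $\varphi=\varphi_k$. Put $\gamma=*u$, with $*$ the $\C$-linear Hodge operator. It is an $F$-valued $(p,0)$-form with $|\gamma|=|u|$, and $\langle\alpha,u\rangle dv_X=\{\alpha,\gamma\}$, where $\{\alpha,\gamma\}$ is $\alpha\wedge\ov\gamma$ contracted with $h^F$. For K\"ahler $\omega$ the following lemma is contained in \cite[Proposition 3.1]{CSWZ}.

\begin{lemma}\label{grad}
For $\chi\in C_0^\infty(\Omega)$ there is $C$, independent of $\varphi$, such that every harmonic form $u$ satisfies $\int_\Omega|\db(\chi\gamma)|^2e^{-\varphi}dv_X\leq C\|u\|^2$.
\end{lemma}

\begin{proof}
Take a ball $\Omega'$ with $\supp\chi\subset\Omega'\Subset\Omega$, and smooth psh functions $\psi_\nu\searrow\varphi$ near $\ov{\Omega'}$. Let $\|\cdot\|_\nu$ and $\|\cdot\|_\varphi$ be the norms over $\Omega'$ with weights $\psi_\nu$ and $\varphi$.

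The Bochner--Kodaira--Nakano identity \cite[Ch.~VII, (1.4)]{Dem} reads
\[
\Delta''=[D'+\mathcal T,\,D'^*+\mathcal T^*]+[\sqrt{-1}R^F+dd^c\psi_\nu,\Lambda]+T_\omega ,
\]
where $\mathcal T$ and $T_\omega$ have order zero and depend only on $\omega$. We have $D'^*=-*\db\,*$, and $[dd^c\psi_\nu,\Lambda]\geq0$ on $(n,q)$-forms. Hence
\begin{equation}\label{BKN}
\|\db(*v)\|_\nu^2\leq C\big(\|\db v\|_\nu^2+\|\db^*_\nu v\|_\nu^2+\|v\|_\nu^2\big)
\end{equation}
for smooth $(n,q)$-forms $v$ with compact support in $\Omega'$, with $C$ independent of the weight. By Friedrichs' lemma this extends to compactly supported $v$ for which the right side is finite.

Among the $(n,q-1)$-forms $g$ on $\Omega$ supported in $\ov{\Omega'}$ with $g,\db g\in L^2$, let $g_\nu$ minimize $\|u-\db g\|_\nu^2+\|g\|_\nu^2$. Put $u_\nu=u-\db g_\nu$. Then
\[
\db u_\nu=0,\quad\db^*_\nu u_\nu=g_\nu\ \text{ on }\Omega',\qquad\|u_\nu\|_\nu^2+\|g_\nu\|_\nu^2\leq\|u\|_\varphi^2 .
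\]
Along a subsequence $(g_\nu,\db g_\nu)$ has a weak limit $(g,\db g)$. Lower semicontinuity and monotone convergence give $\|u-\db g\|_\varphi^2+\|g\|_\varphi^2\leq\|u\|_\varphi^2$. So $g$, extended by zero, lies in the domain of $\db$ for the singular metric. Thus $u\perp\db g$, which forces $g=0$. Therefore $u_\nu\to u$ weakly. Now apply \eqref{BKN} to $\chi u_\nu$ and pass to the limit in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
Let $V\subset\cH^{0,q}(X,L^k\otimes E)$ have finite dimension. Traces of Hermitian forms on $V$ are taken with respect to the $L^2$ norm on $X$. On $\Omega$ write $\gamma=\sum_{|I|=p}\gamma_Idz_I$. Fix $I$ and a real $\chi\in C_0^\infty(\Omega)$, and put
\[
f=\chi\gamma_I,\qquad M(u)=\int_\Omega|f|^2_{h^F}e^{-\varphi}d\lambda\leq C\|u\|^2 .
\]
We claim that for every small $\delta>0$
\begin{equation}\label{claim}
\tr M\leq C\delta\dim V+C_\delta k^e,
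\end{equation}
where $C$ is independent of $\delta$, and both constants are independent of $k$ and $V$. By \eqref{conc}, $\dim V$ is at most a constant times a fixed finite sum of such traces. So the theorem follows from \eqref{claim} by taking $\delta$ small.

Firstly, we show that the mass of $f$ varies slowly from slice to slice. Let $y=z_I$, let $w\in\C^q$ be the other coordinates, and set
\[
m_u(w)=\int|f|^2_{h^F}e^{-\varphi}d\lambda(y),\qquad
g_u(w)=\int\mathbf 1_{\supp\chi}\big(|\gamma|^2+|\db\gamma|^2\big)e^{-\varphi}d\lambda(y).
\]
For almost every $w$ these are finite nonnegative Hermitian forms in $u\in V$. Lemma \ref{grad}, with a larger cut-off function, gives $\int g_u\,d\lambda\leq C\|u\|^2$. It also shows that, for a test function $\sigma(w)$, the form
\[
\zeta=\sigma(w)\chi^2\gamma_I\,dz_1\wedge\dots\wedge dz_n\wedge\bigwedge_{l\neq j}d\ov w_l
\]
lies in the domain of $\db$. Hence $\int\{\db\zeta,\gamma\}e^{-\varphi}=0$. The term in which $\db$ falls on $\sigma$ is a fixed nonzero multiple of $\int m_u\,\partial\sigma/\partial\ov w_j\,d\lambda$. The other term is at most $C\int|\sigma|g_u\,d\lambda$ in modulus. Since $m_u$ is real, we obtain
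\begin{equation}\label{BV}
m_u\in W^{1,1}(\C^q),\qquad|\nabla m_u|\leq Cg_u .
\end{equation}

Secondly, we replace $M$ by a Riemann sum. Let $Q=[0,\delta)^{2q}$ and $\Gamma_a=a+\delta\Z^{2q}$ for $a\in Q$. Integrating \eqref{BV} along segments gives
\begin{gather}
M(u)=\sum_{w\in\Gamma_a}\int_Qm_u(w+x)\,dx\leq\delta^{2q}\sum_{w\in\Gamma_a}m_u(w)+R_a(u),\label{riem}\\
R_a(u):=C\delta\sum_{w\in\Gamma_a}\int_Q\int_0^1g_u(w+tx)\,dt\,dx .\notag
\end{gather}
For almost every $a$ this holds on a countable dense subset of $V$, and hence on $V$. The mean of $R_a(u)$ over $a\in Q$ is $C\delta\int g_u\,d\lambda\leq C\delta\|u\|^2$.

Thirdly, we make the Riemann sum small on a subspace of small codimension. Suppose $p\geq1$. Cover $\supp\chi$ by finitely many products $b_i\times b_i'$ of balls of radius $\delta$, such that $\ov{3b_i}\times\ov{3b_i'}\subset\Omega$ and the overlap of the sets $2b_i\times b_i'$ is bounded in terms of $n$. For almost every $a$, on all slices over $\Gamma_a$ the weight is not identically $-\infty$, and $\db_yf$ restricts to the $\db$ of the restriction of $f$.

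Let $w\in\Gamma_a\cap b_i'$. The form $\int_{b_i}|\cdot|^2e^{-\varphi}d\lambda$ on $A^2(2b_i,\varphi(\cdot,w))$ has at most $\delta^{-2}\tau(\varphi(\cdot,w),b_i)$ eigenvalues greater than $\delta^2$. Let $V_a\subset V$ consist of those $u$ for which, for all such pairs $(i,w)$, the components of $f(\cdot,w)$ are orthogonal to the corresponding eigenfunctions. For $u\in V_a$, writing $f=\Pi f+(f-\Pi f)$ and using (F1), we get on the slice
\[
\int_{b_i}|f|^2e^{-\varphi}d\lambda(y)\leq C\delta^2\int_{2b_i}\big(|f|^2+|\db_yf|^2\big)e^{-\varphi}d\lambda(y).
\]
Summing over $i$ gives $m_u(w)\leq C\delta^2g_u(w)$ for $w\in\Gamma_a$. If $p=0$, define $V_a$ instead by $f|_{\Gamma_a}=0$. In both cases \eqref{riem} shows that on $V_a$
\[
M(u)\leq R_a'(u):=R_a(u)+C\delta^{2q+2}\sum_{w\in\Gamma_a}g_u(w).
\]

Finally, we choose $a$. The form $R'_a$ is nonnegative on all of $V$, and the mean of its trace is at most $C\delta\dim V$. So $\tr R_a'\leq2C\delta\dim V$ for at least half of the points $a\in Q$. Apply the definition of slice exponent to each $b_i\times b_i'$, with $\eta$ so small that the exceptional sets have total measure less than $\delta^{2q}/4$. Then $\Gamma_a$ avoids them for at least three quarters of the points $a$, and for these $\operatorname{codim}V_a\leq C_\delta k^e$. Take $a$ with both properties. Computing the trace on $V_a$ and on its orthogonal complement, we find $\tr M\leq\tr R'_a+C\operatorname{codim}V_a$. This is \eqref{claim}.
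\end{proof}

\subsection{Smooth metrics with curvature of bounded rank}
The kernel of the curvature may vary discontinuously where the rank drops. We therefore use a maximum principle, which needs the kernel at a single point only. The barrier is a regularized Riesz kernel, familiar from the proof of Lelong's monotonicity formula.

\begin{prop}\label{rank}
Let $b\subset\C^p$ be a ball of radius $R$. Let $\varphi$ be a real $C^2$ function near $\ov{2b}$ whose complex Hessian has rank at most $r\leq p$ everywhere. Then for $k\geq1$ and $f$ holomorphic on $2b$,
\[
\sup_b|f|^2e^{-k\varphi}\leq Ck^r\int_{2b}|f|^2e^{-k\varphi}d\lambda ,
\]
where $C$ depends only on $p$, $R$ and the $C^2$ norm of $\varphi$.
\end{prop}

\begin{proof}
Assume $f\not\equiv0$ and put $H=|f|^2e^{-k\varphi}$, $s=p-r$, $\rho=R/(4\sqrt k)$. On a ball $B(y,2\rho)\subset2b$ the function $k\varphi$ is affine up to a bounded error. So the mean value inequality gives
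\begin{equation}\label{mean}
\sup_{B(y,\rho)}H\leq C\rho^{-2p}\int_{B(y,2\rho)}H\,d\lambda .
\end{equation}
This settles the case $s=0$. Let $s\geq1$ and $x\in b$. Take $\chi\in C_0^\infty(B(x,R/2))$ equal to $1$ on $B(x,R/4)$, and let $\Sigma=\{R/4\leq|y-x|\leq R/2\}$.

For a complex subspace $Z$ of dimension $s$, let $\Delta_Z$ be the trace on $Z$ of the complex Hessian. At a point where $\chi^2H>0$, choose $Z$ inside the kernel of the Hessian of $\varphi$. At that point
\begin{equation}\label{sub}
\Delta_Z(\chi^2H)\geq\chi^2H\,\Delta_Z\log(\chi^2H)=H\chi^2\Delta_Z\log\chi^2\geq-C_1H\mathbf 1_\Sigma .
\end{equation}
For $|y|\leq R$ let $N(y)=\int_{|y|^2+\rho^2}^{2R^2}t^{-s}dt>0$. If $y_Z$ is the orthogonal projection of $y$ on $Z$, then for every $Z$
\[
\Delta_ZN=-s\,\frac{|y|^2+\rho^2-|y_Z|^2}{(|y|^2+\rho^2)^{s+1}}<0,
\]
and $\Delta_ZN\leq-2^{-s-1}\rho^{-2s}$ for $|y|\leq\rho$. Cover $\Sigma$ by balls $B(y_j,\rho)$, $y_j\in\Sigma$, whose doubles have bounded overlap, and put
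\[
W(y)=2^{s+2}C_1\rho^{2s}\sum_jN(y-y_j)\sup_{B(y_j,\rho)}H .
\]
On $\ov{B(x,R/2)}$ we have $W>0$ and $\Delta_ZW<-C_1H\mathbf 1_\Sigma$ for every $Z$. A positive maximum of $\chi^2H-W$ would occur at an interior point with $\chi^2H>0$, and there it would contradict \eqref{sub}. Hence $H(x)\leq W(x)$. Since $|x-y_j|\geq R/4$, the numbers $N(x-y_j)$ are bounded, and \eqref{mean} gives
\[
H(x)\leq C\rho^{2s-2p}\int_{2b}H\,d\lambda\leq C'k^r\int_{2b}H\,d\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $q=0$, Proposition \ref{rank} with $p=n$ gives $\sum_j|u_j|^2\leq Ck^r$ on $K$ for any orthonormal family of holomorphic sections. Integrate over $K$ and use \eqref{conc}.

Let $q\geq1$ and let $\varphi$ be a local weight near a point of $K$. On each slice of dimension $n-q$ its Hessian has rank at most $e=\min\{r,n-q\}$. By Proposition \ref{rank} the sequence $(k\varphi)$ has slice exponent $e$, and Theorem \ref{red} applies.
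\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For smooth $h^L$ take $K=X$ in Theorem \ref{T1}. In general we use Bonavero's reduction, see \cite[\S2.3.2]{MM} or \cite[Lemmas 4.1--4.3]{W}. It provides a modification $\pi:\widetilde X\to X$, an integer $m\geq1$, vector bundles $E_0,\dots,E_{m-1}$ and a line bundle $\widehat L$ such that, for large $k=mk'+m'$ with $0\leq m'<m$,
\[
H^q(X,L^k\otimes E\otimes\cJ(h^{L^k}))\cong H^q(\widetilde X,\widehat L^{k'}\otimes E_{m'}).
\]
Moreover $\widehat L$ has a smooth metric whose curvature is, on a dense open set, $m$ times the pull-back of that of $h^L$. By continuity it is semipositive of rank at most $r$ everywhere, so the smooth case applies.
\end{proof}

\section{Line bundles with singular metrics}\label{S4}
\subsection{The trace of the Bergman function}
For a singular weight $P_{2b,\psi}e^{-\psi}$ can be unbounded. Its integral is still controlled by a Monge--Amp\`ere mass.

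\begin{lemma}\label{trace}
Let $b\subset\C^p$ be a ball of radius $R$, let $\psi$ be psh on $2b$, and put $P=P_{2b,\psi}$. Let $G=\sum_j|g_j|^2$ converge locally uniformly, with $g_j$ holomorphic on $2b$; we allow $G=0$. Then
\[
\tau(\psi,b)\leq C(p,R)\liminf_{t\to0^+}\int_{\frac32b}\big(\beta+dd^c\log(P+G+t)\big)^p+\int_bGe^{-\psi}d\lambda .
\]
\end{lemma}

\begin{proof}
Call the first integral on the right $\mu_t$. Let $(f_j)$ be an orthonormal basis of $A^2(2b,\psi)$, and fix $m$ and $t>0$. Choose $l\geq m$ so large that the nowhere vanishing map $\Psi=(\sqrt t,f_1,\dots,f_l,g_1,\dots,g_l)$ satisfies
\[
\int_{\frac32b}(\beta+dd^c\log|\Psi|^2)^p\leq2\mu_t .
\]
Suppose that $x_1,\dots,x_N\in b$ and that the lines $\C\Psi(x_i)$ make angles at least $\pi/6$ with each other. For each $i$ take unitary affine coordinates $\zeta$ on $\PP^{2l}$ centred at $[\Psi(x_i)]$. Consider the part of the graph of $[\Psi]$ in the ball
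\[
|y-x_i|^2+|\zeta|^2<\min\{R/2,1/4\}^2 .
\]
It is a closed submanifold of dimension $p$ through the centre. These $N$ parts lie over $\frac32b$, and they are disjoint because $1/4<\tan(\pi/12)$. On each ball $dd^c\log(1+|\zeta|^2)\geq\frac12dd^c|\zeta|^2$. Lelong's lower bound for the volume of an analytic set does not depend on the ambient dimension. So each part has mass at least $c(p,R)>0$, and $N\leq C\mu_t$.

Take a maximal such family. Consider the functions in the span of $f_1,\dots,f_m$ that vanish at all $x_i$. The Bergman function of this subspace at $y$ is the squared distance from $(f_j(y))_{j\leq m}$ to the span of the vectors $(f_j(x_i))_{j\leq m}$. By maximality, for $y\in b$ it is at most
\[
\min_i\operatorname{dist}\big(\Psi(y),\C\Psi(x_i)\big)^2\leq\tfrac14|\Psi(y)|^2\leq\tfrac14(P+G+t)(y).
\]
The subspace has codimension at most $N$. Hence for every $T$
\[
\int_{b\cap\{\psi>-T\}}\sum_{j\leq m}|f_j|^2e^{-\psi}d\lambda\leq C\mu_t+\tfrac14\tau(\psi,b)+\tfrac14\int_bGe^{-\psi}d\lambda+te^T\lambda(b).
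\]
Let $t\to0$, then $T\to\infty$ and $m\to\infty$. The left side tends to $\tau(\psi,b)$, which is finite by (F4), and the lemma follows.
\end{proof}

\subsection{High degrees and small unbounded loci}
The Hausdorff measure condition, and the use of a Hartogs figure below, come from the Oka inequality of Forn\ae ss and Sibony \cite{FS}.

\begin{lemma}\label{bump}
Let $p\geq2$, and let $S$ be a closed subset of an open set $D\subset\C^p$, with two-dimensional Hausdorff measure zero. For every compact $H\subset D$ there is a nonnegative $\xi\in C_0^\infty(D)$ which is at least $1$ on $H$ and psh near $S$.
\end{lemma}

\begin{proof}
By taking finite sums, it suffices to achieve $\xi(x)>0$ at a given point, say $x=0$. The image of $S\setminus\{0\}$ in $\PP^{p-1}$ has two-dimensional measure zero, and the hyperplanes meeting a ball of radius $t$ in $\PP^{p-1}$ have measure $O(t^2)$. So there are linear coordinates $(y_1,y')$ with $S\cap\{y_1=0\}\subset\{0\}$.

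Choose a cylinder $\{|y_1|\leq\rho_1,\ |y'|\leq\rho\}\subset D$ in which $S$ avoids $\{|y'|\geq\rho/2\}$. The part of $S$ in the cylinder projects to a compact set $S_1$ of area zero in the $y_1$-plane. Pick $a\notin S_1$ with $|a|<\rho_1/4$. Let $\kappa$ be smooth and convex, zero on $(-\infty,0]$ and positive elsewhere. Modify $\kappa\big(\log\frac{\rho_1}{2|y_1-a|}\big)$ on a small closed disc about $a$ disjoint from $S_1$, so that it becomes smooth and positive there. The resulting function $g$ is subharmonic near $S_1$, and $g(0)>0$. Take $\xi=g(y_1)\chi(y')$, where $\chi\geq0$ is supported in $\{|y'|<\rho\}$ and equals $1$ on $\{|y'|\leq\rho/2\}$.
\end{proof}

\begin{prop}\label{small}
Let $\varphi$ and $\varphi_k$ be psh on $\Omega$ with $k\varphi\leq\varphi_k\leq Ck$. Suppose that $q\geq n-1$, or that the unbounded locus $S$ of $\varphi$ has $(2q+2)$-dimensional Hausdorff measure zero. Then $(\varphi_k)$ has slice exponent $p=n-q$.
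\end{prop}

\begin{proof}
We may assume $p\geq1$. Let $P_w=P_{2b,\varphi_k(\cdot,w)}$. By (F2) and the mean value inequality, $C^{-1}e^{k\varphi(\cdot,w)}\leq P_w\leq Ce^{Ck}$ on $\frac74b$. So there are constants $C_1,C_2$ such that for $0<t\leq1$ the smooth psh function $v=k^{-1}(|y|^2+\log(P_w+t))-C_1$ satisfies
\begin{equation}\label{v}
\varphi(\cdot,w)-C_2\leq v\leq0\quad\text{on }\tfrac74b .
\end{equation}
By Lemma \ref{trace} with $G=0$, it suffices to bound $\int_{\frac32b}(dd^cv)^p$ for all smooth psh $v$ satisfying \eqref{v}, uniformly for $w$ outside a set of measure $\eta$.

If $p=1$, this mass is at most $C\int_{\frac74b}(|\varphi(y,w)|+C_2)\,d\lambda(y)$. That is an integrable function of $w$, and Markov's inequality applies.

Let $p\geq2$. By Eilenberg's inequality \cite[2.10.25]{Fed}, for almost every $w_0\in b'$ the set $S_0=\{y\in\frac74b:(y,w_0)\in S\}$ has two-dimensional measure zero. Lemma \ref{bump} gives a nonnegative $\xi\in C_0^\infty(\frac74b)$, at least $1$ on $\frac32b$ and psh on an open set $O\supset S_0$. Let $H=\supp\xi\setminus O$ and let $H'$ be a compact neighbourhood of $H$ in $\frac74b\setminus S_0$. Since $v\leq0$, the Chern--Levine--Nirenberg inequality gives
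\[
\int\xi(dd^cv)^p=\int v\,dd^c\xi\wedge(dd^cv)^{p-1}\leq C\int_H|v|\,\beta\wedge(dd^cv)^{p-1}\leq C\sup_{H'}|v|^p .
\]
The function $\varphi$ is bounded near $H'\times\{w_0\}$, so by \eqref{v} the right side is bounded uniformly for $w$ near $w_0$. We thus have a locally uniform bound on an open subset of full measure in $b'$. Take a compact subset of it whose complement in $b'$ has measure at most $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Cover $K$ by finitely many coordinate balls $\Omega$ with $\ov{2\Omega}\subset U$. Apply Proposition \ref{small} to $\varphi_k=k\varphi$, where $\varphi$ is the local weight of $h^L$, and then Theorem \ref{red}.
\end{proof}

\subsection{Compact manifolds and nef line bundles}
Let $X$ be compact and covered by finitely many coordinate balls $\Omega_i$. Let $h_k$ be singular metrics on $L^k$ with curvature at least $-\omega$. Adding a fixed multiple of $|z|^2$ to their weights gives psh functions $\varphi_{k,i}$ on $2\Omega_i$, which differ by $O(k)$ on the overlaps.

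\begin{prop}\label{mass}
If $X$ has the bounded mass property, each sequence $(\varphi_{k,i})_k$ has slice exponent $p=n-q$ on $\Omega_i$.
\end{prop}

\begin{proof}
We treat $i=1$ and assume $p\geq1$. Firstly, we glue the functions $P_i=P_{2\Omega_i,\varphi_{k,i}}$ in the manner of Demailly \cite{D92}. By (F3), $P_i\leq e^{C_1k}P_j$ on $\frac74\Omega_i\cap\frac74\Omega_j$. Take smooth functions $0\leq\rho_i\leq1$ on $X$, zero on $\frac32\Omega_i$ and equal to $1$ near the boundary of $\frac74\Omega_i$. For $t>0$ define on $\frac74\Omega_i$
\[
v_1=\log(P_1+t)+(C_1+2)k(1-2\rho_1),\qquad v_i=\log(P_i+t)-(C_1+2)k\rho_i\quad(i\neq1).
\]
Near the boundary of its domain each $v_i$ is at most $v_j-2$ for some $j$. On $\frac32\Omega_1$ the function $v_1$ exceeds the others by at least $2$. So their regularized maximum $v$ is smooth on $X$, equals $v_1$ on $\frac32\Omega_1$, and satisfies $dd^cv\geq-C_2k\omega$. The bounded mass property, applied to $v/(2C_2k)$, gives uniformly in $t$
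\begin{equation}\label{MA}
\int_{\frac32\Omega_1}T_t^n\leq Ck^n,\qquad T_t:=k\beta+dd^c\log(P_1+t).
\end{equation}
Since $T_t\geq k\beta$, and by Lemma \ref{trace} in dimension $n$, it follows that
\begin{equation}\label{MA2}
\int_{\Omega_1}T_t^p\wedge\beta^q\leq Ck^p,\qquad\int_{\Omega_1}P_1e^{-\varphi_{k,1}}d\lambda\leq Ck^n .
\end{equation}

Secondly, we pass to slices. Let $b=B(0,R)$, $w\in b'$ and $P_w=P_{2b,\varphi_{k,1}(\cdot,w)}$. Extension to $2b\times2b'$ by (F2), followed by (F3), gives $P_w\leq CP_1(\cdot,w)$ on $\frac74b$. Put
\[
G=e^{-k}P_1(\cdot,w),\qquad\psi_1=|y|^2+\log(P_w+G+t),\qquad\psi_2=|y|^2+\log(G+t).
\]
Then $0\leq\psi_1-\psi_2\leq Ck$ on $\frac74b$. For a large constant $B$, the regularized maximum of $\psi_1$ and $\psi_2+Bk(|y|^2-\frac52R^2)$ equals the first function on $\frac32b$ and the second near the boundary of $\frac74b$. By Stokes' theorem
\[
\int_{\frac32b}(dd^c\psi_1)^p\leq C\int_{\frac74b\times\{w\}}T_{te^k}^{\,p}.
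\]
Lemma \ref{trace} now yields
\[
\tau(\varphi_{k,1}(\cdot,w),b)\leq C\liminf_{t\to0^+}\int_{\frac74b\times\{w\}}T_t^p+e^{-k}\int_{b\times\{w\}}P_1e^{-\varphi_{k,1}}d\lambda(y).
\]
By Fatou's lemma and \eqref{MA2}, the integral of the right side over $b'$ is at most $Ck^p+Ce^{-k}k^n\leq C'k^p$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Condition \eqref{conc} holds with $K=X$ for any metrics. For the first assertion take $h_k=(h^L)^k$ and combine \eqref{hodge}, Theorem \ref{red}, and Proposition \ref{small} or \ref{mass}.

Let $L$ be nef and fix a smooth metric $h_0$. Choose smooth metrics $h_0e^{-v_k}$ with curvature at least $-\omega/k$ and $v_k\leq0$, and put $h_k=\min\{h^L,h_0e^{-v_k}\}^k$. Its curvature is at least $-\omega$. Its local weights lie between $k\varphi$ and $Ck$, where $\varphi$ is the weight of $h^L$. So the same argument applies to $h_k$. These weights are locally bounded, hence $\cJ(h_k)=\mathcal O_X$.
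\end{proof}

\subsection{Sharpness of the hypotheses}
The weight below is modelled on Kiselman's psh functions with infinite Monge--Amp\`ere mass near a complex line \cite{K}.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $p=n-q\geq2$. We may assume $0=d_0<d_1<d_2<\cdots$. Put $a_j=1/k$ for $d_{k-1}<j\leq d_k$. With coordinates $(z,z')\in\C\times\C^{p-1}$, let
\[
Y=\C^p\setminus\big(\{z=5,10,15,\dots\}\cup\{|z|\geq2,\ z'=0\}\big),\qquad K_Y=\{|z|\leq1,\ |z'|\leq1\}.
\]
For numbers $N_j\geq2^j$, to be chosen later, define on $\{|z|<3,\ |z'|<3\}$
\[
\Phi(z,z')=\sum_{j\geq1}2^{-j}\log\big(|z'|^2+e^{N_j(|z|^2-9)}\big)-\log10 .
\]
This function is psh, negative, increasing in $|z|$ and in $|z'|$, and smooth where $z'\neq0$. For every $j$ we have $\Phi\geq2^{-j}\log|z'|^2-C_j$. So its Lelong numbers vanish, and $e^{-k\Phi}$ is integrable in $z'$, uniformly in $z$.

Take cut-off functions with values in $[0,1]$ as follows: $\chi$ equals $1$ on $\{|z|\leq2,|z'|\leq2\}$ and has compact support in the domain of $\Phi$, and $\chi_j(z)$ equals $1$ near $5j$ and has support in $\{|z-5j|<1\}$. On $Y$ put
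\[
\varphi=\chi\Phi-\sum_ja_j\chi_j\log|z-5j|^2,\qquad
d\mu=\frac{\prod_j|z-5j|^{-\chi_j}}{(1+|z|^2)^2(1+|z'|^2)^p}\,d\lambda .
\]
Then $\varphi$ is psh on $\{|z|<2,|z'|<2\}$ and smooth off the closed curve $\{|z|<2,\ z'=0\}$ of $Y$. Let $A_k$ be the space of holomorphic functions in $L^2(Y,e^{-k\varphi}d\mu)$.

Firstly, we determine $A_k$. If $f\in A_k$, then for almost every $z$ the function $f(z,\cdot)$ is square integrable against $(1+|z'|^2)^{-p}$, and hence constant. So $A_k$ consists of the holomorphic functions of $z$ alone for which
\[
\|f\|_k^2:=\int_\C|f|^2(1+|z|^2)^{-2}\prod_j|z-5j|^{(2ka_j-1)\chi_j}\,d\lambda<\infty .
\]
Such an $f$ has at most a pole of bounded order at $5j$, has no pole there if $2ka_j\leq1$, and is bounded at infinity. Thus $A_k$ has finite dimension. It contains $(z-5j)^{-1}$ for $j\leq d_k$, so $\dim A_k\geq d_k$. By finite dimensionality there are constants $R_k$, independent of $(N_j)$, with
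\[
\|f\|_k^2\leq R_k\int_{|z|\leq1/2}|f|^2(1+|z|^2)^{-2}d\lambda,\qquad f\in A_k .
\]

Secondly, we arrange the concentration. Let $W_k(s)=\int_{|z'|\leq1}e^{-k\Phi(s,z')}d\lambda(z')$. This is at least the volume of the unit ball. We have $e^{-k\chi\Phi}\leq10^k$ for $|z'|\geq1$, and $e^{-k\chi\Phi}\leq e^{-k\Phi(1,z')}$ for $|z|\geq1\geq|z'|$. Therefore, with $C_p$ depending only on $p$,
\begin{align*}
\int_{Y\setminus K_Y}|f|^2e^{-k\varphi}d\mu&\leq C_p10^kW_k(1)\|f\|_k^2,\\
\int_{K_Y}|f|^2e^{-k\varphi}d\mu&\geq2^{-p}R_k^{-1}W_k(\tfrac12)\|f\|_k^2 .
\end{align*}
Put $\sigma=\frac34N_j$. Passing from $(1,z')$ to $(\frac12,e^{-\sigma/2}z')$ lowers the $j$-th term of $\Phi$ by exactly $2^{-j}\sigma$ and raises no term. A change of variables gives, for $k\geq2^jp$,
\[
W_k(\tfrac12)\geq e^{(2^{-j}k-p+1)\sigma}W_k(1)\geq e^{3N_j/4}W_k(1).
\]
Choose $N_j$ so that $e^{3N_j/4}\geq2^pC_p10^kR_k$ for $2^jp\leq k<2^{j+1}p$. Then for $k\geq2p$ every $f\in A_k$ has at least half of its mass in $K_Y$.

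Finally, let $X=Y\times\PP^q$ with the product of the Euclidean and Fubini--Study metrics, and let $K=K_Y\times\PP^q$. Let $L$ be trivial with weight $\varphi$. Let $E$ be the pull-back of $K_{\PP^q}$, with its metric multiplied by $d\mu/d\lambda$. The harmonic $K_{\PP^q}$-valued $(0,j)$-forms on $\PP^q$ vanish for $j<q$, and for $j=q$ they are spanned by the volume form $\theta$.

For $f\in A_k$ the form $f\theta$ is closed, and fibrewise integration shows that it is orthogonal to $\im\db$. So it is harmonic. Conversely, let $u\in\cH^{0,q}(X,L^k\otimes E)$. Let $\Pi_0$ be the fibrewise harmonic projection, and let $T$ be the fibrewise operator $\db^*$ composed with the Green operator. Both are bounded on $L^2$, and $\db T+T\db=1-\Pi_0$ on currents. Hence $u-\Pi_0u=\db Tu$. It follows that $\Pi_0u$ is closed, so $\Pi_0u=f\theta$ with $f\in A_k$. Then $u-f\theta$ is harmonic and exact, hence zero. Thus $\cH^{0,q}(X,L^k\otimes E)=A_k\theta$ has dimension at least $d_k$, and \eqref{conc} holds with $C_0=2$.
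\end{proof}

\end{document}
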